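# Ewald's conjecture holds up to a polylogarithmic factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ewald conjectured that $P\cap(-P)$ contains a lattice basis for every monotone $n$-polytope $P$. We prove that the dilate of $P\cap(-P)$ by $O(\log^4 n)$ always contains one. We also prove the strong form of the conjecture, and Nill's generalization to smooth polytopes, up to factors polylogarithmic in the number of facets. This yields new exact cases of both. Finally, we show that $P\cap(-P)$ itself contains at least $n/35$ linearly independent lattice points whenever $P$ has no edge of length one.

## 1. Introduction

An $n$-polytope $P\subset\mathbb R^n$ is *smooth* if the primitive edge vectors at each vertex form a basis of $\mathbb Z^n$. We assume that $0$ is an interior point and write
$$P=\{x: u_j(x)\le k_j,\ j=1,\dots,m\},\qquad K=P\cap(-P),$$
where the $u_j$ are the primitive facet normals. Thus $k_j$ is the lattice distance from $0$ to the $j$-th facet. A smooth polytope is *monotone* if all $k_j=1$. The *Ewald set* is $\mathcal E(P)=K\cap\mathbb Z^n$.

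Ewald [Ew] conjectured that $\mathcal E(P)$ contains a basis of $\mathbb Z^n$ when $P$ is monotone. Equivalently, every smooth Fano polytope $\operatorname{conv}(u_1,\dots,u_m)$ is unimodularly equivalent to a subset of $[-1,1]^n$. The *strong Ewald condition* asks for a basis in $\mathcal E(P)\cap F$ for every facet $F$. Nill extended Ewald's conjecture to all smooth lattice polytopes with $0$ in the interior (see [CPS]).

### Previous results

* Øbro [Ø1] verified the strong condition for $n\le7$.
* Crespo, Pelayo and Santos [CPS] proved the strong condition, and McDuff's star condition, for *deeply monotone* polytopes. They also proved Nill's conjecture for $n=2$, and in some cases where $0$ is next to a vertex or an edge.
* Tu [T1] extended their main theorem to monotone polytopes whose facet normals form a unimodular system.
* Even the statement $\mathcal E(P)\ne\{0\}$ is open [Pa, Mc]. It has been checked by computer for $n\le9$ (see [T2]). Tu [T2] proved it when the normals become unimodular after deleting at most two of them, and in particular when $m-n\le2$.
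* For arbitrary monotone $P$, one can ask for the least $R$ such that $RK$ contains a basis. The best bound I know is $R=O(n)$, from Øbro's special embeddings [Ø2].

### New results

Throughout, $C$ denotes absolute constants, which may differ between occurrences.

**Theorem A.** *Let $P$ be a smooth polytope with $m$ facets whose edges have lattice length at least $1$; for example, any smooth lattice polytope. Suppose $k_j\ge k\ge1$ for all $j$. Then:*

1. *$\dfrac{C\log^4m}{\sqrt k}\,K$ contains a basis of $\mathbb Z^n$.*
2. *The lattice translates of $\dfrac{C\log^3m}{\sqrt k}\,K$ cover $\mathbb R^n$.*

For the weak and strong Ewald conditions, this removes the hypotheses of [CPS] and [T1] at a polylogarithmic cost.

**Corollary B.** *Let $P$ be any monotone polytope of dimension $n\ge2$.*

1. *$RK$ contains a lattice basis for $R=C\log^4n$. Equivalently, every smooth Fano $n$-polytope is unimodularly equivalent to a subset of $[-R,R]^n$.*
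2. *For every facet $F$, the set $\operatorname{aff}(F)\cap (C\log^9n)K$ contains a lattice basis.*

Theorem A also gives exact cases. Call two distinct facets $i,j$ *equivalent* if some $x\in\mathbb Z^n$ has $u_i(x)=1$, $u_j(x)=-1$, and all other $u_l(x)=0$. This says that the corresponding toric divisors are linearly equivalent.

**Corollary C.**

1. *Nill's conjecture holds for every smooth lattice polytope with $m$ facets in which $0$ has lattice distance at least $C\log^8m$ from each facet.*
2. *A monotone polytope satisfies the strong Ewald condition if its facets form $\mu$ equivalence classes, each of size at least $C\log^8(2\mu)$.*

Unlike the unimodular class, the class in part 2 has faces with every smooth projective normal fan (see §5).

Our last theorem has explicit constants. For monotone $P$, the successive minima $\lambda_1\le\dots\le\lambda_n$ of $K$ are positive integers. Ewald's conjecture predicts that they all equal $1$.

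**Theorem D.** *Let $P$ be a monotone $n$-polytope, let $\iota$ be its least edge length, and let $\rho=m-n$ be its Picard number.*

1. *We have $\lambda_1\cdots\lambda_n\le3.94^n$. Hence $3K$ contains at least $n/100$ linearly independent lattice points, and every smooth Fano polytope has lattice width at most $6$.*
2. *If $\iota\ge2$, then $\lambda_1\cdots\lambda_n\le\min(1.96,\,e^{1.14/\sqrt\iota})^n$. Hence $\mathcal E(P)$ has rank at least $n\cdot\max(1/35,\ 1-1.65/\sqrt\iota)$.*
3. *We have $\lambda_1\cdots\lambda_n\le(2m/\rho)^{2\rho}$. Hence $\mathcal E(P)$ has rank at least $n-2\rho\log_2(2m/\rho)$.*

*In particular, $\mathcal E(P)\neq\{0\}$ if $\iota\ge2$ or $\rho\le n/9$.*

Ewald's conjecture with $R=1$ remains open. Our exact cases add to the unimodular case and do not contain it. We do not treat the star condition, which fails in general for $n\ge6$ [CPS].

### Tools

Besides Minkowski's two theorems and Poisson summation, we use four published results.

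* **Reverse Minkowski theorem** [RS, Theorem 1.2]. If every sublattice of a Euclidean lattice $L$ of rank at most $n$ has covolume at least $1$, then $\sum_{y\in L}e^{-\pi t^2|y|^2}\le3/2$ for $t=10(\log n+2)$.
* **Transference** [Ba]. A Euclidean lattice $L$ of rank $d$ satisfies $\lambda_1(L)\lambda_d(L^*)\le d$.
* **Cube slicing** [Va]. Every $n$-dimensional central section of $[-1,1]^m$ has volume at least $2^n$.
* **Casagrande's bound** [Ca]. A monotone $n$-polytope has at most $3n$ facets.

In §2 we show that each facet normal is usually short in the edge basis at a random vertex. In §3 we combine these bases into one Euclidean structure. In §4 we use that structure to construct a short lattice basis.

## 2. A random vertex

Let $P$ be as in Theorem A. Put $N=(\mathbb Z^n)^*$ and $w_j=u_j/k_j$, so that $K=\{x:|w_j(x)|\le1\text{ for all }j\}$.

For a vertex $v$, let $\sigma(v)$ index the facets containing $v$. For $i\in\sigma(v)$, let $e_{v,i}$ be the primitive vector along the edge at $v$ that leaves facet $i$. Write $v^i=v+\ell_{v,i}e_{v,i}$ for the other endpoint, so that $\ell_{v,i}\ge1$. Smoothness gives $u_j(e_{v,i})=-\delta_{ij}$ for $i,j\in\sigma(v)$, and therefore
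$$v=-\sum_{i\in\sigma(v)}k_ie_{v,i}.\tag{1}$$
For a linear functional $w$, put $|w|_v^2=\sum_{i\in\sigma(v)}w(e_{v,i})^2$. In this norm $N$ is isometric to the standard lattice.

Choose $v$ at random with probability proportional to $\prod_{i\in\sigma(v)}k_i^{-1}$. These are the Wachspress–Warren coordinates of the origin [Wa]. The number $k_i\Pr(v)$ depends only on the facets containing the edge $vv^i$, so it is the same at both ends of that edge. Hence
$$\mathbb E\sum_{i\in\sigma(v)}k_i\Phi(v,i)=0\tag{2}$$
for every function $\Phi$ on oriented edges that changes sign under reversal.

Let $f$ be a real function on the vertices. Take $\Phi(v,i)=\frac12(f(v)+f(v^i))e_{v,i}$ and use (1). This gives
$$\mathbb E[f(v)\,v]=\frac12\,\mathbb E\sum_{i\in\sigma(v)}k_i\big(f(v^i)-f(v)\big)e_{v,i}.\tag{3}$$
In particular $\mathbb Ev=0$.

**Lemma 1.** *For every $j$ and every $T>0$, we have $\Pr[\sqrt k\,|w_j|_v\ge T]\le10/T$.*

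*Proof.* Write $w=w_j$ and $a_i=w(e_{v,i})$. Since $w(v)\le1$ and $\mathbb Ew(v)=0$, we have $\mathbb E|w(v)|\le2$.

Let $\phi(x)=\max(-2T,\min(x,2T))$. Apply $w$ to (3) with $f=\phi\circ w$:
$$\mathbb E\sum_ik_ia_i\big(\phi(w(v)+\ell_{v,i}a_i)-\phi(w(v))\big)=2\,\mathbb E\big[w(v)\phi(w(v))\big]\le8T.$$
Every summand on the left is nonnegative. If $|w(v)|\le T$, the sum is at least $k\sum_i|a_i|\min(|a_i|,T)$. If also $k\sum_i a_i^2\ge T^2$, this is at least $T^2$, whether or not some $|a_i|$ exceeds $T$.

So these two events occur together with probability at most $8/T$. Finally, $\Pr[|w(v)|>T]\le2/T$. ∎

Put $A=30(1+\log 2m)/\sqrt k$.

**Lemma 2.** *For all $\alpha_1,\dots,\alpha_m\ge0$, some vertex $v$ satisfies $\sum_j\alpha_j|w_j|_v\le A\sum_j\alpha_j$.*

*Proof.* Let $Y_j=\sqrt k\,|w_j|_v$. By Lemma 1, with probability at least $1/2$ all $Y_j$ are less than $20m$. Integrating the tail bound gives $\mathbb E\min(Y_j,20m)\le10(1+\log2m)$. By Markov's inequality,
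$$\sum_j\alpha_j\min(Y_j,20m)\le\sqrt k\,A\sum_j\alpha_j$$
with probability at least $2/3$. Some vertex satisfies both conditions. ∎

## 3. A Euclidean structure adapted to $P$

For a quadratic form $q$ and a lattice $\Gamma$, let $\det(q,\Gamma)$ be the Gram determinant of a basis of $\Gamma$. We set $\det(q,0)=1$.

**Proposition 3.** *There is a positive definite form $q$ on $N_{\mathbb R}$ such that $\det(q,\Gamma)\ge1$ for every sublattice $\Gamma\subset N$, and*
$$q(w_j)\le B^2:=8A^2(1+\log_2n)\quad\text{for all }j.$$

The proof combines a determinant optimization of John–Lewis type with a filtration by sublattices of least determinant. Such filtrations are used in [RS, RR].

*Proof.* Regard the $w_j$ as column vectors. For a positive probability vector $p$, define
$$\langle w,w'\rangle_p=w^{\mathsf T}\Big(\sum_jp_jw_jw_j^{\mathsf T}\Big)^{-1}w',\qquad q_p(w)=\langle w,w\rangle_p.$$
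Every $f\in N_{\mathbb R}$ then satisfies
$$f=\sum_jp_j\langle f,w_j\rangle_p\,w_j.\tag{4}$$
Given a $d$-dimensional subspace with $q_p$-orthonormal basis $f_1,\dots,f_d$, put $y_j=(\langle f_s,w_j\rangle_p)_{s\le d}\in\mathbb R^d$. By (4), $\sum_jp_j|y_j|^2=d$.

**Step 1.** *Every sublattice $\Gamma\subset N$ of rank $d\ge1$ satisfies $\det(q_p,\Gamma)^{1/d}\ge d/A^2$.*

Take $f_s$ and $y_j$ for the span of $\Gamma$. Choose $v$ by Lemma 2 with $\alpha_j=p_j|y_j|$, and let $Z$ be the $d\times n$ matrix $(f_s(e_{v,i}))$. By (4),
$$Z=\sum_jp_j\,y_j\,(w_j(e_{v,i}))_i^{\mathsf T}.$$
The sum of the singular values of $Z$ is therefore at most
$$\sum_jp_j|y_j|\,|w_j|_v\le A\sum_jp_j|y_j|\le A\sqrt d.$$
By the AM–GM inequality, $\det(ZZ^{\mathsf T})^{1/d}\le A^2/d$. On the other hand,
$$\det(ZZ^{\mathsf T})=\det(|\cdot|_v^2,\Gamma)\big/\det(q_p,\Gamma),$$
and the numerator is a positive integer. This proves Step 1.

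**Step 2.** *For each subspace $W$ of dimension $d\ge1$ there is a positive semidefinite form $q_W$ on $N_{\mathbb R}$, definite on $W$, with two properties. First, $q_W(w_j)\le8A^2$ for all $j$. Second, $\det(q_W,\Gamma)>1$ for every $\Gamma\subset N\cap W$ of rank at least $d/2$.*

Minimize $\log\det(q_p|_W)$, computed in a fixed basis of $W$, over probability vectors with all $p_j\ge1/(2m)$. The partial derivative in $p_j$ is $-|y_j|^2=-q_p(\Pi w_j)$, where $\Pi$ is the $q_p$-orthogonal projection onto $W$.

At a minimizer, every index with $p_j>1/(2m)$ maximizes $|y_j|^2$. These indices carry total weight at least $1/2$, so $\max_j|y_j|^2\le2d$. Put
$$q_W(w)=\frac{4A^2}{d}\,q_p(\Pi w).$$
The first property follows. For the second, Step 1 gives $\det(q_W,\Gamma)^{1/\operatorname{rank}\Gamma}\ge2$.

**Step 3.** Put $N_0=N$. Given $N_t\ne0$, let $W_t$ be its span and put $q_t=q_{W_t}$. Let $N_{t+1}$ minimize $\det(q_t,\cdot)$ among all sublattices of $N_t$, including $0$. A minimizer exists because only finitely many sublattices have determinant at most $1$.

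The lattice $N_{t+1}$ is saturated. By Step 2 its rank is less than half that of $N_t$. So we reach $0$ in at most $1+\log_2n$ steps. The form $q=\sum_tq_t$ is positive definite and satisfies $q(w_j)\le B^2$.

Let $\Gamma\subset N$ and put $\Gamma_t=\Gamma\cap N_t$. Then $\det(q,\Gamma)$ is the product over $t$ of the determinants of the quotient forms
$$x\longmapsto\min_{y\in(\Gamma_{t+1})_{\mathbb R}}q(x+y)\qquad\text{on }\Gamma_t/\Gamma_{t+1}.$$
The $t$-th form dominates $x\mapsto\min_{y\in W_{t+1}}q_t(x+y)$. The determinant of the latter is
$$\det(q_t,\Gamma_t+N_{t+1})\big/\det(q_t,N_{t+1}),$$
which is at least $1$ by the choice of $N_{t+1}$. ∎

## 4. Short bases

Call a lattice $\Gamma$ in Euclidean $\mathbb R^n$ *fine* if every sublattice of its dual $\Gamma^*\subset\Gamma_{\mathbb R}$ has covolume at least $1$. A fine lattice has covolume at most $1$. Its orthogonal projection along a subspace spanned by lattice vectors is again fine, since the dual of the projection is a sublattice of $\Gamma^*$.

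**Theorem 4.** *Let $\Lambda\subset\mathbb R^n$ be a fine lattice of full rank. Let $w_1,\dots,w_m$ have length at most $1$, where $m\ge\max(n,2)$, and put $\|x\|=\max_j|\langle w_j,x\rangle|$. Then:*

1. *$\Lambda$ has a basis of vectors with $\|b\|\le C\log^{5/2}m$.*
2. *Every point is within $\|\cdot\|$-distance $C\log^{3/2}m$ of $\Lambda$.*

**Theorem 4 implies Theorem A.** Give $\mathbb R^n$ the Euclidean structure dual to the form $q$ of Proposition 3. Then $\mathbb Z^n$ is fine and the vectors $w_j/B$ have length at most $1$. Since $B\le C\log^{3/2}m/\sqrt k$, both parts of Theorem A follow.

We now prove Theorem 4. Adding an orthonormal basis to the list $w_j$ at most doubles $m$, so we may assume
$$|x|/\sqrt n\le\|x\|\le|x|.$$
In this section "norm" means $\|\cdot\|$ and "length" means $|\cdot|$. We first find a short generating set with $O(\log m)$ surplus elements, and then remove the surplus.

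### 4.1. Gaussian estimates

The next lemma uses the Gaussian method of [Ba, MR].

**Lemma 5.** *There are $R_1\le C\sqrt{\log m}$ and $1\le R_2\le C\log^{3/2}m$ such that every nonzero fine lattice $\Gamma\subset\mathbb R^n$ has the following properties.*

* *(a) $\Gamma$ contains a nonzero vector of norm at most $R_1$.*
* *(b) Every coset $\Gamma+x$ with $x\in\Gamma_{\mathbb R}$ contains a vector of norm at most $R_2$.*
* *(c) There is a random vector $X\in\Gamma$ with $\|X\|\le R_2$ such that $\Pr[X\in H]\le2/3$ for every proper subgroup $H\subset\Gamma$.*

*Proof.* Work in $\Gamma_{\mathbb R}$, of dimension $d$, and replace the $w_j$ by their projections to it.

(a) Under the density $4^{-d}e^{-\pi|x|^2/16}$, we have $\Pr[\|x\|>R]\le2me^{-\pi R^2/16}$. Choose $R_1$ to make this bound $1/2$. Then $\{\|x\|\le R_1\}$ has volume at least $4^d/2\ge2^d$, and Minkowski's theorem applies.

(b) Write $\Theta_s(Y)=\sum_{y\in Y}e^{-\pi|y|^2/s^2}$. Put $t=10(\log n+2)$ and $s=10t$. The reverse Minkowski theorem gives $\Theta_{1/t}(\Gamma^*)\le3/2$. By Poisson summation, $\Theta_s(\Gamma+x)$ therefore varies with $x$ by a factor of at most $3$.

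Choose $X\in\Gamma+x$ with probability proportional to $e^{-\pi|X|^2/s^2}$. For every $y\in\Gamma_{\mathbb R}$,
$$\mathbb E\,e^{2\pi\langle X,y\rangle/s^2}=e^{\pi|y|^2/s^2}\,\frac{\Theta_s(\Gamma+x-y)}{\Theta_s(\Gamma+x)}\le3e^{\pi|y|^2/s^2}.$$
Taking $y=\pm Rw_j$ gives $\Pr[\|X\|>R]\le6me^{-\pi R^2/s^2}$. Choose $R_2$ to make this bound $1/10$.

(c) Take $X$ as in (b) with $x=0$. A proper subgroup $H$ is killed by a nontrivial character. So there is $y\notin\Gamma^*$ with $\langle y,H\rangle\subset\mathbb Z$.

Since $\Theta_{1/t}(\Gamma^*)\le3/2$, nonzero vectors of $\Gamma^*$ have length greater than $0.6/t$. We may therefore assume $\operatorname{dist}(y,\Gamma^*)\ge0.2/t$. Indeed, if the distance is smaller, subtract a nearest point of $\Gamma^*$ and pass to a multiple of length between $0.2/t$ and $0.4/t$.

Poisson summation gives $\Theta_{1/t}(\Gamma^*+y)\le\Theta_{1/t}(\Gamma^*)$, and also the equality in
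$$2\Pr[X\in H]-1\le\mathbb E\cos2\pi\langle X,y\rangle=\frac{\Theta_{1/s}(\Gamma^*+y)}{\Theta_{1/s}(\Gamma^*)}\le e^{-99\pi(0.2)^2}\,\Theta_{1/t}(\Gamma^*+y)<0.01.$$
Now condition $X$ on the event $\|X\|\le R_2$, which has probability at least $9/10$. ∎

### 4.2. A generating set with small surplus

Put $c=\lceil C_1\log m\rceil$, $r=8c$ and $\omega=n\log_2(n^2rR_2)$. Fix the absolute constant $C_1$ so large that $2(\omega+1)<2^c$.

**Lemma 6.** *Let $\Gamma\subset\mathbb R^n$ be fine of rank $d\ge1$, with all nonzero vectors of length at least $1/n$. Then $\Gamma$ is generated by at most $d+r$ vectors of norm at most $rR_2$.*

*Proof.* Let $b_1,\dots,b_i\in\Gamma$ be linearly independent, of norm at most $rR_2$. Call a prime $p$ *bad* for them if they are dependent in $\Gamma/p\Gamma$. This means that $p$ divides the index of the lattice they generate in its saturation.

By Minkowski's theorem the saturation has covolume at least $n^{-3i/2}$. By Hadamard's inequality the index is then at most $(n^2rR_2)^n$. So there are at most $\omega$ bad primes.

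Let $X_1,\dots,X_r$ be independent copies of the vector in Lemma 5(c). Let $Y=\sum_s\varepsilon_sX_s$, with independent uniform $\varepsilon_s\in\{0,1\}$. Fix a prime $p$ and a subspace $U\subset\Gamma/p\Gamma$ of codimension $e$. Let $\delta$ be the rank of the $X_s$ modulo $U$.

Until the rank reaches $e$, each new $X_s$ raises it with probability at least $1/3$. Thus $\delta$ stochastically dominates $\min(e,\beta)$, where $\beta$ is binomial with parameters $(r,1/3)$. Note that $\mathbb E2^{-\beta}=(5/6)^r\le4^{-c}$. We obtain two bounds.

* (i) If $e\ge c$, then $\Pr[Y\in U]\le\mathbb E2^{-\delta}\le2^{1-c}$. For the first inequality, pick $\delta$ of the $X_s$ that are independent modulo $U$ and fix the other $\varepsilon_s$. At most one choice of the remaining $\varepsilon_s$ puts $Y$ in $U$.
* (ii) If $e\le c+1$, then $\Pr[\delta<e]\le\Pr[\beta\le c]\le2^{-c}$.

For $i\le\max(0,d-c)$ we construct independent vectors $b_1,\dots,b_i$ whose rank modulo every prime is at least $i-1$. Suppose this is done for some $i<d-c$. By (i), some value $b_{i+1}$ of $Y$ lies outside their span modulo every bad prime, and also modulo one chosen prime that is not bad. The last condition gives independence over $\mathbb Q$. The new rank is at least $i$ modulo every prime, as required.

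The values of $X$ generate $\Gamma$. Use them to complete the list to independent vectors $b_1,\dots,b_d$. Their span has codimension at most $c+1$ modulo every prime, and codimension $0$ except at the bad primes.

By (ii), some values of $X_1,\dots,X_r$ complete the span modulo all bad primes at once. The resulting $d+r$ vectors generate $\Gamma/p\Gamma$ for every $p$, so they generate $\Gamma$. ∎

### 4.3. Removing the surplus

Put
$$h=\lceil C_2\log m\rceil,\qquad S=hR_1+1,\qquad R_3=r(R_2+4S).$$
Fix the absolute constant $C_2$ so large that $1+n^4R_3\le2^h$. Note that $R_3\le C\log^{5/2}m$.

Given a fine lattice $\Gamma$, choose a nonzero vector $f_1$ of least norm and project orthogonally along it. Choose $f_2$ in the projected lattice in the same way, and continue, as in Korkine–Zolotarev reduction. Make $h$ steps, and then continue for as long as the least norm is below $1/n$. Stop in any case on reaching the zero lattice.

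This gives orthogonal vectors $f_1,\dots,f_l$ and a fine projected lattice $\bar\Gamma$. By Lemma 5(a), $\sum_t\|f_t\|\le S$. If $\bar\Gamma\ne0$, then $l\ge h$ and all nonzero vectors of $\bar\Gamma$ have length at least $1/n$.

The *surplus* of a generating list is its size minus the rank of the lattice. The use of powers of two in the next proof is modelled on short-basis constructions in cryptography [Aj, MP].

**Lemma 7.** *Suppose $\bar\Gamma$ has a generating list $\bar b_1,\dots,\bar b_s$ of surplus $e$, with norms at most $R\le R_3$. Then $\Gamma$ has a generating list of surplus $\max(e-1,0)$, with norms at most $R+4S$. If $\bar\Gamma=0$, we take the list to be empty.*

*Proof.* Let $E_t=\operatorname{span}(f_1,\dots,f_t)$ and $\Gamma_t=\Gamma\cap E_t$. Each $f_t$ is primitive in the lattice from which it was chosen. Hence $\Gamma_t=\Gamma_{t-1}\oplus\mathbb Za_t$ for some $a_t\in f_t+E_{t-1}$. Choose lifts $b_i=\bar b_i+z_i\in\Gamma$ with $z_i\in E_l$.

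By subtracting lattice vectors, we can make the $f$-coordinates of each $z_i$ and each $a_t-f_t$ at most $1/2$ in absolute value. The $a_t$ and $b_i$ then settle the case $e=0$. Assume from now on that $e>0$.

*A functional.* Define a linear map $g:E_l\to\mathbb R$ by choosing $g_t=g(f_t)$ successively. Put $g_1=1$. The requirement $g(a_t)\in\mathbb Z$ determines $g_t$ modulo $1$, and we take
$$2^{\min(t,h)-1}\le g_t<2^{\min(t,h)-1}+1.$$
Then $g(\Gamma_l)=\mathbb Z$, $g_t\le3g_{t-1}$ and $g_l\ge2^{h-1}$. We claim:

> (∗) If $z\in E_t$, $y\in g(z)+\mathbb Z$ and $|y|\le3g_t$, then some $z'\in z+\Gamma_t$ has $g(z')=y$ and all its $f$-coordinates in $[-4,4]$.

For $t=1$, take $z'=yf_1$. For $t>1$, add a multiple of $a_t$ to $z$ so that its last coordinate $x_t$ satisfies $|x_t-y/g_t|\le1/2$. Then $|x_t|\le4$ and $|y-x_tg_t|\le3g_{t-1}$. Apply induction to $z-x_tf_t$ and $y-x_tg_t$. This proves (∗).

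For $t\ge2$, apply (∗) in $E_{t-1}$ to $z=a_t-f_t$ and $y=-g_t$. Adding $f_t$ gives $a'_t\in a_t+\Gamma_{t-1}$ with $g(a_t')=0$ and $\|a'_t\|\le4S$. The vectors $a'_2,\dots,a'_l$ form a basis of $\Gamma_l\cap\ker g$.

*Adjusting the lifts.* Consider the relation lattice
$$L=\Big\{\gamma\in\mathbb Z^s:\sum_i\gamma_i\bar b_i=0\Big\}\neq0,$$
and let $\pi$ be the orthogonal projection of $\mathbb R^s$ onto $L_{\mathbb R}$. Since $L$ is saturated, $L^*=\pi(\mathbb Z^s)$. A shortest nonzero vector $\eta\in L^*$ thus has $|\eta|\le1$. It is primitive, so $\langle\gamma^0,\eta\rangle=1$ for some $\gamma^0\in L$.

Put $y^0=(g(z_i))_{i\le s}$. For $\gamma\in L$ we have $\langle\gamma,y^0\rangle=g(\sum_i\gamma_ib_i)\in\mathbb Z$. So $\pi(y^0)\in L^*$, and some $y\in y^0+\mathbb Z^s$ has $\pi(y)=\eta$.

The kernel of $\pi$ consists of the vectors $(\langle\xi,\bar b_i\rangle)_i$ with $\xi\in\bar\Gamma_{\mathbb R}$. By transference, $\bar\Gamma_{\mathbb R}$ is spanned by vectors $\xi\in\bar\Gamma^*$ of length at most $n^2$. Hence $\ker\pi$ is spanned by at most $n$ integer vectors with entries at most $n^{5/2}R$ in absolute value. Reducing $y$ modulo these vectors, we may assume
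$$|y_i|\le1+n^4R\le2^h\le3g_l\quad\text{for all }i.$$

By (∗), we can change the lifts so that $g(z_i)=y_i$ and $\|z_i\|\le4S$. Then $\sum_i\gamma^0_ib_i$ lies in $\Gamma_l$, and its $g$-value is $\langle\gamma^0,y\rangle=1$. Together with $a'_2,\dots,a'_l$, it generates $\Gamma_l$. Therefore $b_1,\dots,b_s,a'_2,\dots,a'_l$ generate $\Gamma$, with surplus $e-1$. ∎

*Proof of Theorem 4.* Part 2 is Lemma 5(b). For part 1, apply the operation $\Gamma\mapsto\bar\Gamma$ to $\Lambda$ a total of $r$ times, stopping early if the zero lattice appears. The last lattice is either zero or satisfies the hypotheses of Lemma 6. In both cases it has a generating list of surplus at most $r$ and norms at most $rR_2$. In the first case the surplus is $0$.

Lift this list back through the projections by Lemma 7. All norms stay at most $R_3$, and the final surplus is $0$. The final list is a basis of $\Lambda$. ∎

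## 5. The corollaries

**Proof of Corollary B.** Part 1 is Theorem A with $k=1$ and $m\le3n$.

For part 2, use the norm with unit ball $K$. Let $b_1,\dots,b_n$ be a basis with norms at most $R=C\log^4n$, and let $u$ be the normal of $F$. The integers $t_i=u(b_i)$ have greatest common divisor $1$ and satisfy $|t_i|\le R$. After reordering, $t_1\neq0$ and $\gcd(t_1,\dots,t_s)=1$ for some $s\le1+\log_2R$.

Let $M'$ be the lattice generated by $b_1,\dots,b_s$, and put $M''=M'\cap\ker u$. The $s-1$ vectors $t_1b_i-t_ib_1$, for $2\le i\le s$, lie in $M''$, are independent, and have norm at most $2R^2$. Rounding coordinates with respect to them gives two facts. First, $M''$ has a basis $\mathcal B$ with norms at most $2sR^2$. Second, every point of $M''_{\mathbb R}$ is within $2sR^2$ of $M''$.

Thus for each integer $y$ with $|y|\le R+1$ there is $x_y\in M'$ with $u(x_y)=y$, lying within $2sR^2$ of $(y/t_1)b_1$. The vectors
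$$x_1,\qquad x_1+f\quad(f\in\mathcal B),\qquad b_i+x_{1-t_i}\quad(i>s)$$
form a basis of $\mathbb Z^n$ contained in $\{u=1\}$. Their norms are $O(sR^2)=O(\log^9n)$. ∎

**Proof of Corollary C.** Part 1 is immediate from Theorem A.

For part 2, identify $\mathbb Z^n$ with its image $M\subset\mathbb Z^m$ under $x\mapsto(u_j(x))_j$. Then $P=\{x\in M_{\mathbb R}:x_j\le1\text{ for all }j\}$ and $\mathcal E(P)=M\cap\{0,\pm1\}^m$.

Let the classes be $J_1,\dots,J_\mu$. Let $\varphi:\mathbb Z^m\to\mathbb Z^\mu$ sum the coordinates in each class. By the definition of equivalence, $\ker\varphi\subset M$. Hence $M=\varphi^{-1}(M')$, where $M'=\varphi(M)$.

Choose a representative $j_a\in J_a$ for each $a$. Consider the face of $P$ on which $x_j=1$ for all indices $j$ other than the representatives. The map $\varphi$ identifies this face, together with its lattice, with
$$P'=\{y\in M'_{\mathbb R}:y_a\le|J_a|\text{ for all }a\}.$$
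So $P'$ is a smooth lattice polytope with at most $\mu$ facets. The normal $y_a$ of any facet is primitive, since it equals $-1$ on an edge vector.

If the constant in the hypothesis is large enough, then all $|J_a|\ge4$, and Theorem A gives a basis of $M'$ whose members satisfy $|y_a|\le|J_a|/2$ for all $a$. This basis is empty if $M'=0$.

Fix a facet $j$. Each of these basis vectors lifts to a vector in $\{0,\pm1\}^m$ with $x_j=1$. Let $\epsilon_i$ denote the unit vectors, and fix $j'\ne j$ in the class of $j$. A basis of $\ker\varphi$ is formed by

* the vectors $\epsilon_j-\epsilon_i$, for $i\ne j$ in the class of $j$;
* the vectors $\epsilon_j-\epsilon_{j'}+\epsilon_{j_a}-\epsilon_i$, for the other classes $J_a$ and $i\in J_a\setminus\{j_a\}$.

Together with the lifts, these form a basis of $M$ consisting of Ewald points on facet $j$. ∎

**Examples for part 2.** Let $P'=\{x:u_a(x)\le k_a\}$ be any smooth lattice polytope with $0$ in its interior. The iterated wedge construction of [HM] gives the monotone polytope
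$$\Big\{(x,\xi):\ \sum_{s=1}^{k_a}\xi_{a,s}=u_a(x),\ \ \xi_{a,s}\le1\Big\}.$$
It has $P'$ as a face, and for each $a$ its $k_a$ facets $\xi_{a,s}=1$ are equivalent. If $P'$ is first dilated by a factor polylogarithmic in its number of facets, Corollary C applies. The normals of this polytope are not unimodular unless those of $P'$ are.

**A logarithmic factor is needed in Theorem A(2).** Fix $h\ge1$. Take a forest with two roots at level $1$, in which each node at level $t<h$ has $t+2$ children. Let $M$ be the lattice of integer labellings $x$ such that

* the labels of the two roots sum to $0$;
* the labels of the children of a node $a$ at level $t<h$ sum to $(t+1)x_a$.

Let $P=\{x\in M_{\mathbb R}:x_a\le1\text{ for all }a\}$. In terms of $s=1-x$, the relations say that the root values sum to $2$ and that the children of $a$ sum to $1+(t+1)s_a$. At a vertex, each sibling group therefore has exactly one nonzero $s$, and the other labels form a coordinate system for $M$. So $P$ is monotone, of dimension $n\le2(h+1)!$.

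Working down from the roots, one finds $x\in M$ whose labels at level $t$ are all congruent to $t$ modulo $2$. For any such $x$, suppose $|x_a|\ge t$ at level $t<h$. Then some child has absolute value at least $t(t+1)/(t+2)>t-1$, and so at least $t+1$ by parity. Hence every element of this class modulo $2M$ has norm at least $h$. The covering radius of $K$ is thus at least $h/2=\Omega(\log n/\log\log n)$.

## 6. Proof of Theorem D

Now all $k_j=1$, so the random vertex $v$ is uniform. Let $U$ be the matrix with rows $u_j$. As in [BV], cube slicing and Minkowski's second theorem give
$$\lambda_1\cdots\lambda_n\le2^n/\operatorname{vol}K\le\sqrt{\det U^{\mathsf T}U}.$$
In the edge basis at $v$, the matrix $U$ consists of $-I$ and a block $U'$ whose rows have lengths $\nu_j=|u_j|_v\ge1$, for $j\notin\sigma(v)$. We have $\det U^{\mathsf T}U=\det(I+U'U'^{\mathsf T})$. Hadamard's inequality then gives, at every vertex,
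$$2\log(\lambda_1\cdots\lambda_n)\le\sum_{j\notin\sigma(v)}\log(1+\nu_j^2).\tag{5}$$

**An average over edges.** For fixed $v$ and $j$, write $d=1-u_j(v)$, $a_i=u_j(e_{v,i})$ and $\nu=|u_j|_v$. By (1), $\sum_ia_i=d-1$. Since $v^i\in P$, we have $\ell_{v,i}a_i\le d$. If $j\notin\sigma(v)$, some $a_i$ is positive, and hence $d\ge\iota$.

For a nonincreasing function $G$ on $(0,\infty)$, put
$$\Psi_j(v)=\sum_{i:\,a_i\ne0}a_i\,G\big(d-\tfrac12\ell_{v,i}a_i\big).$$
The argument of $G$ is the distance from the midpoint of the edge to facet $j$. So each summand changes sign when the edge is reversed, and (2) gives $\mathbb E\Psi_j=0$. If $j\in\sigma(v)$, then $\Psi_j(v)=-G(\ell_{v,j}/2)$. Summing over $j$ shows that some vertex satisfies
$$\sum_{j\notin\sigma(v)}\Psi_j(v)\le n\,G(\iota/2).\tag{6}$$

**A lower bound for $\Psi_j$.** Let $j\notin\sigma(v)$, and let $\theta\in\{\frac12,1\}$ satisfy $2\theta\le\iota$. Suppose that the sequence $G(\theta),G(2\theta),\dots$ is convex, and that $G(x)=\gamma/\sqrt x$ for $x\ge d$, where $\gamma>0$. Then
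$$\begin{aligned}\Psi_j(v)&\ge\sum_ia_iG(d-\theta a_i)\\&\ge(d-1)G(d)+\sum_i|a_i|\big(G(d)-G(d+\theta|a_i|)\big)\\&\ge(d-1)G(d)+\nu\big(G(d)-G(d+\theta\nu)\big).\end{aligned}$$
The first step uses monotonicity. The second uses convexity of the sequence. The third uses convexity on $[d,\infty)$, together with $|a_i|\le\nu$ and $\sum_i a_i^2=\nu^2$. Rewriting the last line,
$$\Psi_j(v)\ge\gamma\Big(\sqrt\nu\,f_\theta\big(\sqrt{d/\nu}\big)-\frac1{\sqrt d}\Big),\qquad f_\theta(y)=y+\frac1y-\frac1{\sqrt{y^2+\theta}}.\tag{7}$$

**Two elementary estimates.** First,
$$f_1\ge1.25,\qquad f_{1/2}\ge1.1.\tag{8}$$
Indeed, $f_\theta(y)>y$, and $f_\theta''(y)=2y^{-3}-(2y^2-\theta)(y^2+\theta)^{-5/2}>0$. So it suffices to check tangent lines on $0<y\le1.25$. We have $f_1(0.85)>1.264$ with slope in $(-0.01,0)$, and $f_{1/2}(0.77)>1.112$ with slope in $(-0.013,0)$. These give (8).

Second, for $\nu\ge1$,
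$$\log(1+\nu^2)\le\min\big(2\sqrt\nu-1.15,\ \ 2.2\sqrt\nu-1.42\big).\tag{9}$$
To see this, put $s=\sqrt\nu$ and $\psi(s)=\log(1+s^4)-2s$. Then
$$\psi'(s)=-\frac{2(s-1)(s^3-s^2-s-1)}{1+s^4}.$$
On $[1,\infty)$, the function $\psi$ increases up to $s=1.839\ldots$, where it equals $-1.157\ldots$, and then decreases. This proves the first bound, which implies the second for $s\ge1.35$. For $1\le s\le1.35$, the second follows from $\psi(s)\le\psi(1.35)<-1.23$.

**Part 1.** Take $\theta=\frac12$ and $G(x)=\min(2.74,\,2/\sqrt x)$. If $d\ge2$, then (7)–(9) give
$$\Psi_j\ge2.2\sqrt\nu-\sqrt2\ge\log(1+\nu^2).$$
If $d=1$, every positive $a_i$ equals $1$ and belongs to an edge of length $1$. Let $b\ge1$ be their number. The negative $a_i$ sum to $-b$, so $\nu^2\le b+b^2$. Hence
$$\Psi_j\ge b\big(G(\tfrac12)-G(\tfrac32)\big)\ge b\log3\ge\log(1+\nu^2).$$
By (5) and (6), $\lambda_1\cdots\lambda_n\le e^{1.37n}\le3.94^n$.

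**Part 2.** Take $\theta=1$ and $G(x)=\min(1.34,\,1.6/\sqrt x)$. The sequence $G(1),G(2),\dots$ is convex because $2G(2)-G(3)<1.339$. Here $d\ge2$, so
$$\Psi_j\ge2\sqrt\nu-1.6/\sqrt2\ge\log(1+\nu^2).$$
By (5) and (6), $\lambda_1\cdots\lambda_n\le e^{nG(\iota/2)/2}$, which gives the stated bound.

**Part 3.** Take $\theta=\frac12$ and $G(x)=1/\sqrt x$. Then $\Psi_j\ge1.1\sqrt{\nu_j}-1$. By (6), some vertex satisfies
$$\sum_{j\notin\sigma(v)}\sqrt{\nu_j}\le(\sqrt2\,n+\rho)/1.1\le1.3\,m.$$
This sum has $\rho$ terms. By (5) and the AM–GM inequality,
$$\lambda_1\cdots\lambda_n\le2^{\rho/2}\prod_{j\notin\sigma(v)}\nu_j\le2^{\rho/2}(1.3\,m/\rho)^{2\rho}\le(2m/\rho)^{2\rho}.$$

**The rank statements.** The $\lambda_i$ are positive integers. If their product is at most $D$, then at least $n-\log_2D$ of them equal $1$, and at least $n-\log_4D$ of them are at most $3$. This gives the three rank bounds. A nonzero lattice point of $3K$ takes values in $[-3,3]$ on the dual Fano polytope, which gives the width bound.

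Finally, $2x\log_2(2+2/x)$ is increasing on $(0,1/9]$ and is less than $1$ at $x=1/9$. So the rank bound in part 3 is positive when $\rho\le n/9$. ∎

## References

[Aj] M. Ajtai, *Generating hard instances of the short basis problem*, ICALP 1999.

[Ba] W. Banaszczyk, *New bounds in some transference theorems in the geometry of numbers*, Math. Ann. 296 (1993).

[BV] E. Bombieri and J. Vaaler, *On Siegel's lemma*, Invent. Math. 73 (1983).

[Ca] C. Casagrande, *The number of vertices of a Fano polytope*, Ann. Inst. Fourier 56 (2006).

[CPS] L. Crespo, Á. Pelayo and F. Santos, *Ewald's Conjecture and integer points in algebraic and symplectic toric geometry*, arXiv:2310.10366.

[Ew] G. Ewald, *On the classification of toric Fano varieties*, Discrete Comput. Geom. 3 (1988).

[HM] C. Haase and I. Melnikov, *The reflexive dimension of a lattice polytope*, Ann. Comb. 10 (2006).

[Mc] D. McDuff, *Displacing Lagrangian toric fibers via probes*, Proc. Sympos. Pure Math. 82 (2011).

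[MP] D. Micciancio and C. Peikert, *Trapdoors for lattices: simpler, tighter, faster, smaller*, EUROCRYPT 2012.

[MR] D. Micciancio and O. Regev, *Worst-case to average-case reductions based on Gaussian measures*, SIAM J. Comput. 37 (2007).

[Ø1] M. Øbro, *Classification of smooth Fano polytopes*, Ph.D. thesis, Aarhus, 2007.

[Ø2] M. Øbro, *An algorithm for the classification of smooth Fano polytopes*, arXiv:0704.0049.

[Pa] S. Payne, *Frobenius splittings of toric varieties*, Algebra Number Theory 3 (2009).

[RR] V. Reis and T. Rothvoss, *The subspace flatness conjecture and faster integer programming*, FOCS 2023.

[RS] O. Regev and N. Stephens-Davidowitz, *A reverse Minkowski theorem*, Ann. of Math. 199 (2024).

[T1] B. Tu, *Unimodular smooth Fano polytopes and their relation with Ewald conditions*, arXiv:2409.14678.

[T2] B. Tu, *Unimodular defect and antipodal lattice points of smooth reflexive polytopes*, arXiv:2610.26125.

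[Va] J. Vaaler, *A geometric inequality with applications to linear forms*, Pacific J. Math. 83 (1979).

[Wa] J. Warren, *Barycentric coordinates for convex polytopes*, Adv. Comput. Math. 6 (1996).
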